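# A short proof that trace and length multiplicities are unbounded

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masters proved that every finitely generated non-elementary Kleinian group has a complex length spectrum of unbounded multiplicity. He deduced this from a theorem on trace classes in groups with a representation into $SL_2(\mathbb C)$. We prove both results using one trace identity and one computation modulo a power of a single prime. The theorem on trace classes, as originally stated, is false for dihedral groups. We prove it for every non-dihedral representation allowed by the original statement, and also for many reducible representations.

## 1. Introduction

Two elements $g,h$ of a group $\Gamma$ lie in the same *trace class* if $\operatorname{tr}\sigma(g)=\operatorname{tr}\sigma(h)$ for every representation $\sigma:\Gamma\to SL_2(\mathbb C)$. The group has *unbounded stable multiplicity* if, for every $n$, some trace class contains at least $n$ conjugacy classes.

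**Theorem 1.** *Let $\Gamma$ be a finitely generated group with a representation $\rho:\Gamma\to SL_2(\mathbb C)$ whose image is infinite and has no abelian subgroup of index at most $2$. Then for every $n$, some trace class of $\Gamma$ contains $n$ elements whose images in a finite quotient of $\Gamma$ have $n$ different orders. In particular, $\Gamma$ has unbounded stable multiplicity.*

**Theorem 2.** *Let $\Gamma<PSL_2(\mathbb C)$ be a finitely generated non-elementary Kleinian group, possibly with torsion. Then for every $n$ there are $n$ loxodromic elements of $\Gamma$ with the same complex length, none conjugate in $\Gamma$ to another or to the inverse of another.*

Theorem 2 gives Theorem 1.2 and Corollaries 1.3 and 1.4 of Masters [M]: the complex and real length spectra have unbounded multiplicity. As in [M], closed geodesics need not be primitive. Section 5 shows that finite generation can be dropped from Theorem 2.

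### A necessary correction

Theorem 1.1 of [M] asserts unbounded stable multiplicity whenever $\rho$ is irreducible with infinite image. Call $\rho$ *dihedral* if, in some basis, its image consists of diagonal and antidiagonal matrices.

Theorem 1 covers every infinite irreducible $\rho$ that is not dihedral. Indeed, suppose an irreducible group has an abelian subgroup of index at most $2$. That subgroup has an invariant line, and the orbit of this line is an invariant pair of lines, so the group is dihedral.

The dihedral case cannot be included. We show in Section 5 that *every* finitely generated infinite irreducible dihedral subgroup of $SL_2(\mathbb C)$ is a counterexample to the original wording. The proof in [M] does not apply to these groups, because it requires surjections onto $PSL_2(\mathbb F_p)$ for large $p$ and they are solvable.

### Previous proofs

Horowitz [H] proved unbounded stable multiplicity for non-abelian free groups. Randol [R] deduced that hyperbolic surfaces have unbounded length multiplicity.

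The only earlier proof I know of the general result on trace classes is that of [M]. It deforms $\rho$ to an algebraic representation and applies the Long–Reid theorem to obtain surjections onto products of groups $PSL_2(\mathbb F_p)$. It then chooses primes and words together by induction, using Chebotarev's density theorem. To pass from traces to lengths, it controls parabolic elements using the compact core theorem, hyperbolic Dehn surgery, a theorem of Brooks, and Thurston's uniformization theorem.

There is a shorter route for torsion-free non-elementary word-hyperbolic groups, which include closed hyperbolic 3-manifold groups. One places Horowitz's words in a malnormal free subgroup, which exists by a theorem of I. Kapovich [K]; see Lawton, Louder and McReynolds [LLM, §4.1] for this reduction. That route relies on negative curvature, whereas Theorem 1 makes no hyperbolicity or discreteness assumption.

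### What is new

The main contribution is the proof in Sections 2–4. We iterate two fixed substitutions that have the same effect on traces. On an abelian layer of the congruence filtration, one multiplies a certain matrix entry by $p$ times a unit, and the other multiplies it by a unit. The order of the resulting element therefore records how often each substitution was used.

One prime serves for all $n$, and we never need to know the image of $\Gamma$ modulo that prime. None of the results listed under "Previous proofs" is used. The only arithmetic input is the elementary Lemma 4, whose proof is included. We also quote Schur's theorem on torsion linear groups for Theorem 1, and the existence of Schottky subgroups for Theorem 2.

Two ideas are borrowed. Our substitutions are reverses of each other, and word reversal and its iteration are known sources of trace identities [GR, KLSS]. Separating conjugacy classes in congruence quotients, with an exponent chosen to cancel an eigenvalue of conjugation modulo $p$, is Masters' idea.

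## 2. Elements with equal traces

By the Cayley–Hamilton theorem, for each $m\in\mathbb Z$ there are integer polynomials $\alpha_m,\beta_m$ such that

$$X^m=\alpha_m(\operatorname{tr}X)\,X+\beta_m(\operatorname{tr}X)\,I\qquad\text{for all }X\in SL_2. \tag{1}$$

Given $a\in\Gamma$ and $k\in\mathbb Z$, define maps $P,Q:\Gamma\to\Gamma$ by

$$P(g)=a\,g\,a^{-1}g^{-k},\qquad Q(g)=g^{-k}a^{-1}g\,a .$$

Products and powers of $P$ and $Q$ denote compositions.

**Lemma 3.** *For any $c\in\Gamma$ and $m\ge0$, the elements $P^iQ^{m-i}(c)$ with $0\le i\le m$ lie in one trace class.*

*Proof.* Fix any representation of $\Gamma$ into $SL_2(\mathbb C)$ and omit it from the notation. For $e\in\mathbb Z$ put $T_e(g)=\operatorname{tr}(a^eg)$. By (1), we have $g^{-k}=\alpha g+\beta I$, where $\alpha$ and $\beta$ depend only on $T_0(g)$. Hence

$$
\begin{aligned}
T_e(P(g))&=\alpha\operatorname{tr}(a^{e+1}ga^{-1}g)+\beta\operatorname{tr}(a^{e+1}ga^{-1}),\\
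T_e(Q(g))&=\alpha\operatorname{tr}(a^{e}ga^{-1}ga)+\beta\operatorname{tr}(a^{e-1}ga).
\end{aligned}
$$

These are equal by cyclic invariance of the trace. Apply $\operatorname{tr}XY=\operatorname{tr}X\operatorname{tr}Y-\operatorname{tr}XY^{-1}$ with $X=a^{e+1}g$ and $Y=a^{-1}g$. The common value becomes

$$\alpha\,\bigl(T_{e+1}(g)\,T_{-1}(g)-\operatorname{tr}a^{e+2}\bigr)+\beta\,T_e(g).$$

Thus $P$ and $Q$ transform the sequence $(T_e(g))_{e\in\mathbb Z}$ by the same rule. All compositions of $m$ of these maps, applied to $c$, therefore give the same sequence, and in particular the same trace $T_0$. ∎

## 3. Separating them with one prime

The following lemma is due to Lech [L] and Cassels [C]. We recall the standard proof.

**Lemma 4.** *Every finitely generated subring $R\subset\mathbb C$ embeds in the ring $\mathbb Z_p$ of $p$-adic integers for some prime $p$.*

*Proof.* Write the fraction field of $R$ as $\mathbb Q(z,\theta)$, where $z=(z_1,\dots,z_d)$ is a transcendence basis. After scaling $\theta$, its monic minimal polynomial $f(z,Y)$ has coefficients in $\mathbb Z[z]$. Choose a nonzero multiple $\Delta\in\mathbb Z[z]$ of the discriminant of $f$ such that $R\subset\mathbb Z[z,\theta,1/\Delta]$. Choose $m\in\mathbb Z^d$ with $\Delta(m)\ne0$.

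The polynomial $F(Y)=f(m,Y)$ has a root modulo arbitrarily large primes. This is clear if $F(0)=0$. Otherwise, for large $M$, the integer $F(M!\,F(0))/F(0)$ has absolute value greater than $1$ and is congruent to $1$ modulo $M!$, so it has a prime factor greater than $M$.

Choose such a prime $p$ not dividing $\Delta(m)$, so that the root is simple. Since $p\mathbb Z_p$ is uncountable, there is $\xi\in\mathbb Z_p^d$ with algebraically independent coordinates and $\xi\equiv m\pmod p$. By Hensel's lemma, $f(\xi,Y)$ has a root $\eta\in\mathbb Z_p$. The field embedding $z\mapsto\xi$, $\theta\mapsto\eta$ sends $\Delta$ to a unit of $\mathbb Z_p$, and so sends $R$ into $\mathbb Z_p$. ∎

Both theorems follow from the next proposition.

**Proposition 5.** *Let $\Gamma$ be finitely generated, let $\rho:\Gamma\to SL_2(\mathbb C)$ be a representation, and let $a,b\in\Gamma$. Put $A=\rho(a)$ and $B=\rho(b)$. Suppose that*

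$$\operatorname{tr}A\notin\{0,\pm2\},\qquad B\text{ has infinite order},\qquad AB\ne BA .$$

*Then for every $n\ge1$ there are $w_0,\dots,w_{n-1}\in\langle a,b\rangle$ that lie in one trace class of $\Gamma$ and have distinct orders in a finite quotient of $\Gamma$.*

*Proof.* **Choice of $p$ and $k$.** Choose a basis in which $A=\operatorname{diag}(\lambda,\lambda^{-1})$, and put $t=\lambda^2$. The trace hypothesis gives $t^2\ne1$. The matrix $B$ is not diagonal, so after exchanging the basis vectors if necessary, $B_{12}\ne0$.

Apply Lemma 4 to the ring generated by $1/B_{12}$, $1/(t^2-1)$ and the entries of $\rho(\Gamma)$. We may then regard $\rho(\Gamma)$ as a subgroup of $SL_2(\mathbb Z_p)$, with $B_{12}$, $t$, $t-1$ and $t-t^{-1}$ all units.

Choose an integer $k\equiv t-p\pmod{p^2}$, and put

$$u=t-k,\qquad v=t^{-1}-k .$$

Then $u$ is $p$ times a unit, while $v=u-(t-t^{-1})$ is a unit.

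**The elements.** Choose $N\ge1$ with $B^N\equiv I\pmod{p^n}$. With $P,Q$ as in Section 2, define

$$c=a\,b^Na^{-1}b^{-N},\qquad w_i=P^iQ^{2n-i}(c)\quad(0\le i<n).$$

By Lemma 3, the $w_i$ lie in one trace class.

**Their orders.** By (1), we have $B^N=rB+sI$ with $r,s\in\mathbb Z_p$. Here $r\ne0$, since otherwise $B^N=\pm I$. The upper right entry $rB_{12}$ of $B^N$ is divisible by $p^n$, so $p^n$ divides $r$.

On the normal subgroup $\Gamma_r=\{g\in\Gamma:\rho(g)\equiv I \pmod r\}$, define

$$D(g)=\frac{\rho(g)-I}{r}\bmod p^n\ \in\ M_2(\mathbb Z/p^n\mathbb Z).$$

Since $(I+rX)(I+rY)=I+r(X+Y+rXY)$, the map $D$ is a homomorphism to the additive group of matrices. Also $D(aga^{-1})=A\,D(g)A^{-1}$.

Write $\langle x,y\rangle$ for the matrix $\begin{pmatrix}0&x\\y&0\end{pmatrix}$ modulo $p^n$. Conjugation by $A$ sends it to $\langle tx,t^{-1}y\rangle$. So if $D(g)=\langle x,y\rangle$, then

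$$D(P(g))=\langle ux,\,vy\rangle,\qquad D(Q(g))=\langle vx,\,uy\rangle. \tag{2}$$

Next,

$$\rho(c)-I=(AB^NA^{-1}-B^N)B^{-N}=r\,(ABA^{-1}-B)B^{-N}.$$

Thus $c\in\Gamma_r$. Since $B^{-N}\equiv I\pmod{p^n}$, we get $D(c)=\langle x_0,y_0\rangle$, where $x_0=(t-1)B_{12}$ is a unit and $y_0=(t^{-1}-1)B_{21}$.

By (2), and because $p^n$ divides $u^{2n-i}$,

$$D(w_i)=\langle u^iv^{2n-i}x_0,\ v^iu^{2n-i}y_0\rangle=\langle p^i\cdot\text{unit},\ 0\rangle .$$

This matrix has additive order $p^{n-i}$. The kernel of $D$ is the kernel of the reduction map $\Gamma\to SL_2(\mathbb Z_p/rp^n\mathbb Z_p)$. Hence the image of $w_i$ in this finite group has order $p^{n-i}$. ∎

Elements with distinct orders in a quotient are not conjugate, even up to inversion.

## 4. Proofs of the theorems

*Proof of Theorem 1.* It suffices to find $A,B\in G=\rho(\Gamma)$ as in Proposition 5. Schur's theorem says that a finitely generated torsion subgroup of $GL_d(\mathbb C)$ is finite [CR, §36]. So $G$ contains an element $B$ of infinite order. After squaring $B$ and changing basis, either

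$$B=\operatorname{diag}(\mu,\mu^{-1})\ \text{ with $\mu$ not a root of unity},\qquad\text{or}\qquad B=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$

In both cases the centralizer $Z$ of $B$ in $G$ is abelian.

Suppose that no suitable $A$ exists, so that every element of $G\setminus Z$ has trace in $\{0,\pm2\}$. Then for each $A\in G\setminus Z$, the sequence $\operatorname{tr}(AB^m)$ takes only finitely many values.

- In the first case, $\operatorname{tr}(AB^m)=A_{11}\mu^m+A_{22}\mu^{-m}$. The rational function $A_{11}z+A_{22}z^{-1}$ therefore takes some value infinitely often, so it is constant. Thus $A$ is antidiagonal.
- In the second case, $\operatorname{tr}(AB^m)=\operatorname{tr}A+mA_{21}$, so $A$ is upper triangular. Its trace is not $\pm2$, because $A\notin Z$. So its diagonal is $\pm(\sqrt{-1},-\sqrt{-1})$.

In either case the product of any two elements of $G\setminus Z$ lies in $Z$. So $Z$ has index at most $2$, contrary to the hypothesis. ∎

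*Proof of Theorem 2.* A non-elementary Kleinian group contains two loxodromic elements with no common fixed point. By the classical ping-pong argument, high powers of them generate a Schottky group $H$. This group is free of rank two, and all its nontrivial elements are loxodromic [Ma].

Let $\widetilde\Gamma$ be the preimage of $\Gamma$ in $SL_2(\mathbb C)$, which is finitely generated. Take $n\ge2$, and apply Proposition 5 to the inclusion of $\widetilde\Gamma$, with $a,b$ lifts of free generators of $H$.

The matrices $w_i$ are distinct and have a common trace $\tau$, so they are not all in $\{\pm I\}$. One of them therefore projects to a nontrivial element of $H$, and $\tau\notin[-2,2]$. Thus they all project to loxodromic elements with the same complex length $\ell$, given by $2\cosh(\ell/2)=\pm\tau$.

Suppose the projections of $w_i$ and $w_j$ are conjugate in $\Gamma$ up to inversion. Then $gw_ig^{-1}=\varepsilon w_j^{\pm1}$ for some $g\in\widetilde\Gamma$ and some sign $\varepsilon$. Taking traces gives $\varepsilon=1$, since $\tau\ne0$. Comparing orders in the finite quotient gives $i=j$. ∎

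## 5. Complements on the hypotheses

Nothing in this section is needed for the proofs above.

### Dihedral groups are counterexamples

Let $G<SL_2(\mathbb C)$ be finitely generated, infinite, irreducible and dihedral. An example is

$$G=\left\langle\begin{pmatrix}2&0\\0&1/2\end{pmatrix},\begin{pmatrix}0&1\\-1&0\end{pmatrix}\right\rangle .$$

Write $G=S\cup Sj$, where $S$ is the diagonal subgroup and $j$ is antidiagonal. At most two elements of $S$ have any given trace.

For $h,h'\in S$ we have $h(h'j)h^{-1}=h^2h'j$. So $Sj$ contains at most $|S/S^2|$ conjugacy classes, and this number is finite because $S$ is finitely generated abelian. Every trace class of $G$ therefore contains at most $2+|S/S^2|$ conjugacy classes.

### Residually finite counterexamples are virtually abelian

Let $\Gamma$ be finitely generated and residually finite, with bounded stable multiplicity. A finite subgroup of $SL_2(\mathbb C)$ is cyclic, binary dihedral, or of order at most $120$. Together with Theorem 1, this shows that every image of $\Gamma$ in $SL_2(\mathbb C)$ has an abelian subgroup of index at most $120$.

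Let $\Gamma_0$ be the intersection of the finitely many subgroups of $\Gamma$ of index at most $120$. Every representation into $SL_2(\mathbb C)$ kills $[\Gamma_0,\Gamma_0]$. This subgroup thus lies in the trace class of $1$, and so consists of finitely many conjugacy classes of $\Gamma$. By residual finiteness, some normal subgroup $\Gamma_1$ of finite index meets it trivially. Then $\Gamma_0\cap\Gamma_1$ is abelian of finite index.

### Theorem 2 without finite generation

Let $\Gamma$ be any non-elementary Kleinian group and $H<\Gamma$ a Schottky group of rank two. We use a standard compactness argument. The group $H$ acts cocompactly on the convex hull of its limit set. So there is a compact set $K\subset\mathbb H^3$ such that $HK$ contains the axis of every nontrivial element of $H$. By discreteness, the set $E=\{g\in\Gamma:gK\cap K\ne\emptyset\}$ is finite.

Let $1\ne h\in H$. After conjugating in $H$, its axis contains a point $x\in K$. Suppose that $g\in\Gamma$ and $ghg^{-1}\in H$. Then $gx$ lies on the axis of $ghg^{-1}$, so $gx\in HK$ and $g\in HE$.

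Each conjugacy class of $\Gamma$ therefore contains at most $|E|$ conjugacy classes of $H$. Apply Theorem 2 to $H$ with $2|E|n$ in place of $n$. Among the resulting elements, at least $n$ are pairwise non-conjugate in $\Gamma$, even up to inversion.

## References

[C] J. W. S. Cassels, *An embedding theorem for fields*, Bull. Austral. Math. Soc. 14 (1976), 193–198; Addendum, 479–480.

[CR] C. W. Curtis and I. Reiner, *Representation Theory of Finite Groups and Associative Algebras*, Interscience, 1962.

[GR] D. Ginzburg and Z. Rudnick, *Stable multiplicities in the length spectrum of Riemann surfaces*, Israel J. Math. 104 (1998), 129–144.

[H] R. D. Horowitz, *Characters of free groups represented in the two-dimensional special linear group*, Comm. Pure Appl. Math. 25 (1972), 635–649.

[K] I. Kapovich, *A non-quasiconvexity embedding theorem for hyperbolic groups*, Math. Proc. Cambridge Philos. Soc. 127 (1999), 461–486.

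[KLSS] I. Kapovich, G. Levitt, P. Schupp and V. Shpilrain, *Translation equivalence in free groups*, Trans. Amer. Math. Soc. 359 (2007); arXiv:math/0409284.

[L] C. Lech, *A note on recurring series*, Ark. Mat. 2 (1953), 417–421.

[LLM] S. Lawton, L. Louder and D. B. McReynolds, *Decision problems, complexity, traces, and representations*, Groups Geom. Dyn. 11 (2017); arXiv:1312.1261.

[M] J. D. Masters, *Length multiplicities of hyperbolic 3-manifolds*, Israel J. Math. 119 (2000), 9–28; arXiv:math/9812069. Statements and numbering are quoted from the arXiv version.

[Ma] B. Maskit, *Kleinian Groups*, Springer, 1988.

[R] B. Randol, *The length spectrum of a Riemann surface is always of unbounded multiplicity*, Proc. Amer. Math. Soc. 78 (1980), 455–456.
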